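\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Exp}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\re}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
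\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Critical heavy-tailed random walks\\ on complexes of half-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menshikov, Petritis and Wade classified heavy-tailed random walks on a complex of half-lines by the sign of a weighted sum of cotangents. When the sum vanishes they proved recurrence, assuming that the jump densities approach power laws at a polynomial rate. We complete the classification by an integral test that needs no rate, and we show that the critical walk can be transient. We also find, for every critical complex, how fast the relative error in the densities must decay to guarantee recurrence. There are three classes. For Kemperman's oscillating walk, and only then, no rate is needed. For two explicit further families the threshold is $(\log y)^{-1/3}$, in one of them up to a power of $\log\log y$. For all other complexes it is $(\log y)^{-1/2}$.
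\end{abstract}

\noindent{\em Key words:} Heavy tails, oscillating random walk, critical case, recurrence, transience, integral test, Lyapunov functions.

\medskip
\noindent{\em AMS Subject Classification:} 60J05 (Primary); 60G50, 60K05 (Secondary)

\section{Introduction}

Finitely many half-lines are glued at their endpoints. On half-line $k$ a particle makes jumps whose size has density $c_k(y)y^{-1-\alpha_k}$, where $c_k(y)\to c_k>0$. The jumps either all point at the origin ($\chi_k=1$) or are symmetric ($\chi_k=1/2$). A jump that overshoots the origin ends on a half-line chosen by a stochastic matrix with stationary law $(\mu_k)$.

This model was introduced by Menshikov, Petritis and Wade~\cite{mpw}. They proved that it is recurrent if some $\chi_k\alpha_k\ge1$, and that otherwise it is recurrent or transient according as
\begin{equation}\label{eq:cot}
\sum_k\mu_k\cot(\pi\chi_k\alpha_k)
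\end{equation}
is negative or positive. In the \emph{critical} case, where the sum is zero, they proved recurrence under the extra hypothesis $c_k(y)=c_k+O(y^{-\delta})$ for some $\delta>0$. We know of no later improvement for general complexes.

One might expect the extra hypothesis to be an artefact of the proof. The following example shows that it is not. Take three one-sided half-lines with $\alpha_k=1/2$, and suppose that for large $y$
\begin{equation}\label{eq:three}
c_k(y)=c_k\Bigl(1+\frac{A\cos(\omega\log y-2\pi k/3)}{\sqrt{\log y}}\Bigr),\qquad k=1,2,3,
\end{equation}
where $A,\omega>0$. If the half-lines are visited cyclically in the order $1,2,3$, the walk is transient exactly when $A$ exceeds an explicit constant. If they are visited in the opposite order, it is recurrent for every $A$.

On the logarithmic scale the critical walk has no drift. The errors $c_k(y)-c_k$ create one, but its linear part is the derivative of a bounded function and has no effect. The outcome is decided by the terms of second and higher order. We construct the effective drift to all orders, and this gives a necessary and sufficient condition for recurrence. We then compute the quadratic term and determine the complexes for which it is never positive. For these we show that the cubic term can still cause transience, unless the model is the classical oscillating walk.

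Section~\ref{sec:results} states the results, and Section~\ref{sec:examples} gives examples and discusses related work. The integral test is proved in Section~\ref{sec:test} and the optimal rates in Section~\ref{sec:rates}. Three analytic lemmas are proved in Appendix~\ref{sec:app}.

\section{Model and results}\label{sec:results}

Let $\cS$ be a finite non-empty set, with a type $\chi_k\in\{1/2,1\}$ for each $k\in\cS$. The Markov chain $(X_n,\xi_n)$ on $\R_+\times\cS$ moves as follows. From $(x,k)$, draw $Y$ with density $w_k$. If $x+Y\ge0$, go to $(x+Y,k)$. Otherwise go to $(|x+Y|,j)$ with probability $p(k,j)$. The first two assumptions are those of~\cite{mpw}, and the third selects the critical case.
\begin{description}
\item[(A0)] The stochastic matrix $P=(p(k,j))$ is irreducible, with stationary law $\bmu=(\mu_k)$.
\item[(A1)] For each $k$ there is a probability density $v_k(y)=c_k(y)y^{-1-\alpha_k}$ on $(0,\infty)$, where $c_k(\cdot)$ is positive and bounded and $c_k(y)\to c_k>0$ as $y\to\infty$. If $\chi_k=1$ then $w_k(y)=v_k(-y)$, and if $\chi_k=1/2$ then $w_k(y)=\frac12v_k(|y|)$.
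\item[(A2)] The numbers $\gamma_k:=\chi_k\alpha_k$ lie in $(0,1)$, and $a_k:=\cot\pi\gamma_k$ satisfy $\sum_k\mu_ka_k=0$.
\end{description}
\emph{Recurrence} means $\liminf X_n=0$ a.s., and \emph{transience} means $X_n\to\infty$ a.s., in both cases from every initial state.

By the \emph{complex} we mean the data $P$, $(\alpha_k)$, $(\chi_k)$. We call it \emph{oscillating} if $|\cS|=1$, or if $|\cS|=2$ and $p(k,k)=0$ for both $k$. We call it \emph{balanced} if one of the following holds.
\begin{description}
\item[(B1)] $P$ is reversible and $\gamma_k=1/2$ for all $k$.
\item[(B2)] There is $o\in\cS$ with $\gamma_o<1/2$ and $p(o,o)=0$, such that $p(k,o)=1$ and $\gamma_k=1-\gamma_o$ for all $k\ne o$.
\end{description}
Under (A2), every oscillating complex is balanced. Write $\Delta(y):=\max_k|c_k(y)-c_k|$.

\begin{theorem}\label{thm:rates}
Fix a complex satisfying {\rm(A0)} and {\rm(A2)}, and consider densities satisfying {\rm(A1)}.
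\begin{itemize}
\item[(a)] If the complex is oscillating, the walk is always recurrent.
\item[(b)] Suppose that the complex is balanced but not oscillating. The walk is recurrent if $\Delta(y)=o((\log y)^{-1/3})$. There are densities for which it is transient and
\[
\Delta(y)=\begin{cases}O\bigl((\log y)^{-1/3}\bigr)&\text{under {\rm(B1)}},\\ O\bigl((\log y)^{-1/3}(\log\log y)^3\bigr)&\text{under {\rm(B2)}}.\end{cases}
\]
\item[(c)] Suppose that the complex is not balanced. The walk is recurrent if $\Delta(y)=o((\log y)^{-1/2})$. There are densities for which it is transient and $\Delta(y)=O((\log y)^{-1/2})$.
\end{itemize}
\end{theorem}

Our second theorem classifies each individual walk. For vectors in $\C^{\cS}$ put $\langle\bb,\bb'\rangle:=\sum_k\mu_k\bar\beta_k\beta'_k$ and $\|\bb\|^2:=\langle\bb,\bb\rangle$, and let $\one$ be the vector of ones. By (A0) and (A2) there is a unique $\bt$ with $(I-P)\bt=\pi\ba$ and $\langle\one,\bt\rangle=0$. Put
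\[
\sigma^2:=\pi^2+2\langle\bt,(I-P)\bt\rangle\ge\pi^2 .
\]
Let $D(\nu)$ and $W(\zeta)$ be the diagonal matrices with entries
\[
D_k(\nu):=\cos\pi\nu-a_k\sin\pi\nu,\qquad W_k(\zeta):=\sin^2(\pi\gamma_k)\bigl(\cot\pi\chi_k\zeta-a_k\bigr),
\]
and set $M(\nu):=\sin(\pi\nu)(D(\nu)-P)^{-1}$. The inverse exists at $\nu=i\omega$ for real $\omega\ne0$, since $|D_k(i\omega)|\ge\cosh\pi\omega>1$. For such $\omega$ define a Hermitian form on $\C^{\cS}$ by
\begin{equation}\label{eq:q}
q_\omega(\be):=\frac{2\pi}{\sigma^2}\Rea\bigl\langle\bz,(M(i\omega)-W(i\omega))\bz\bigr\rangle,\qquad
z_k:=\frac{\Gamma(1+\alpha_k)\,e_k}{\Gamma(1+\alpha_k-i\omega)W_k(i\omega)} .
\end{equation}

The densities enter through the function $\eps:\R\to\R^{\cS}$ given by
\begin{equation}\label{eq:eps}
\eps_k(t):=\frac{c_k(\re^t)}{c_k}-1\quad(t\ge t_0),\qquad\eps_k(t):=0\quad(t<t_0).
\end{equation}
Here $t_0\ge1$ is any number for which $\|\eps\|_\infty\le\eps_0$, where $\eps_0\in(0,1/2)$ is a constant depending only on the complex. In Lemma~\ref{lem:b} we construct from $\eps$ a function $b_\eps$, the \emph{effective drift}, as the limit of an explicit iteration that converges geometrically. Define
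\[
V(T):=\int_0^Tb_\eps(t)\ud t,\qquad Q(T):=\frac1{2\pi}\int_\R q_\omega\Bigl(\int_0^T\re^{-i\omega t}\eps(t)\ud t\Bigr)\ud\omega .
\]

\begin{theorem}\label{thm:test}
Assume {\rm(A0)}, {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[(a)] If $\int_0^\infty\re^{-V(t)}\ud t=\infty$, the walk is recurrent. Otherwise it is transient, and it spends finite expected time in every bounded set.
\item[(b)] There is a constant $C$, depending only on the complex, such that for all $T\ge0$,
\[
|Q(T)|\le C\int_0^T|\eps|^2,\qquad|V(T)-Q(T)|\le C\Bigl(1+\int_0^T|\eps|^3\Bigr).
\]
In particular, if $\eps\in L^3$, the walk is recurrent if and only if $\int_0^\infty\re^{-Q(t)}\ud t=\infty$.
\item[(c)] If $\eps$ has bounded variation, then $V$ is bounded. In particular, the walk is recurrent whenever each $c_k(\cdot)$ is eventually monotone.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:test}(a) and the non-critical results of~\cite{mpw} together classify all walks satisfying (A0) and (A1). We obtain the test in closed form when $\eps\in L^3$; in general $V$ is defined by the iteration. We have not determined whether a power of $\log\log y$ is really needed under (B2).
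\end{remark}

\section{Oscillating random walks and other examples}\label{sec:examples}

\subsection{Two half-lines}

An oscillating complex with two half-lines gives the oscillating random walk of Kemperman~\cite{kemperman}. On $\mathbb Z$, his criterion says that the origin is recurrent if and only if $\sum_nu_+(n)u_-(n)=\infty$, where $u_\pm$ are the renewal mass functions of the two inward ladder heights; see also~\cite{bremont,vo}. Rogozin and Foss~\cite{rf} applied it to walks with stable tails. Our proof of Theorem~\ref{thm:rates}(a) adapts this classical ladder argument, and the main novelty of that theorem lies in (b) and (c). These parts show that (a) fails even for two half-lines, as soon as reflection at the origin has positive probability.

\subsection{A phase transition inside the critical case}

\begin{corollary}\label{cor:wave}
Assume {\rm(A0)--(A2)}, and suppose that $\eps(t)=t^{-1/2}\Rea(\re^{i\omega t}\be)$ for $t\ge t_0$, where $\omega\ne0$. Then the walk is transient if $q_\omega(\be)>2$ and recurrent otherwise.
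\end{corollary}
\begin{proof}
The function $J(u)=\int_{t_0}^Tt^{-1/2}\re^{-iut}\ud t$ satisfies $\int|J|^2=2\pi\log(T/t_0)$, and $|J(u)|\le C\min(|u|^{-1/2},|u|^{-1})$ uniformly in $T$. The forms $q_u$ are smooth in $u\ne0$ and uniformly bounded (see Section~\ref{sec:expansion}), and $q_{-u}(\bar\be)=q_u(\be)$. Hence $Q(T)=\frac12q_\omega(\be)\log T+O(1)$. Since $\eps\in L^3$, Theorem~\ref{thm:test}(b) applies.
\end{proof}

\begin{example}
In~\eqref{eq:three} we have $e_k=A\re^{-2\pi ik/3}$, $\sigma^2=\pi^2$ and $D(i\omega)=\cosh(\pi\omega)I$. For the order $1,2,3$ we have $P\be=\re^{-2\pi i/3}\be$, so
\[
q_\omega(\be)=\frac{\sqrt3\,A^2\sinh^3\pi\omega}{\pi(1+4\omega^2)\cosh\pi\omega\,(\cosh^2\pi\omega+\cosh\pi\omega+1)} .
\]
The walk is transient if and only if this exceeds $2$. Reversing the order changes the sign of $q_\omega(\be)$.
\end{example}

\subsection{Remarks on the method}

The vector $\bt$, and the Lyapunov function $\log x+\theta_k$ that we perturb, come from~\cite{mpw}. The matrix $\Lambda$ below is the analogue of the matrix exponent of the Markov additive process associated with a stable process; see~\cite{kkpw}. The function $V$ plays the part of the potential for a random walk on a strip~\cite{bg,dg}, and a drift of order $1/t$ is the borderline identified by Lamperti~\cite{lamperti}. The passage to a scalar equation in Section~\ref{sec:drift} is a reduction of Lyapunov--Schmidt type.

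\section{Recurrence classification by an integral test}\label{sec:test}

We assume (A0) and (A2) from now on. Constants $C$ depend only on the complex unless stated otherwise.

\subsection{The generator on the logarithmic scale}

For $F:\R\to\C^{\cS}$, put $\tilde F_k(x):=F_k(\log x)$ for $x>0$ and $\tilde F_k(x):=(PF)_k(\log|x|)$ for $x<0$. Set
\[
\delta_kF(x,y):=\begin{cases}\tilde F_k(x-y)-\tilde F_k(x)&\text{if }\chi_k=1,\\
\tilde F_k(x-y)+\tilde F_k(x+y)-2\tilde F_k(x)&\text{if }\chi_k=1/2.\end{cases}
\]
The mean increment of $F_{\xi_n}(\log X_n)$ from the state $(x,k)$ is
\begin{equation}\label{eq:increment}
\chi_k\int_0^\infty\delta_kF(x,y)v_k(y)\ud y .
\end{equation}
For any bounded measurable $\eps:\R\to\C^{\cS}$, define $\cE=\cE_\eps$ by
\begin{equation}\label{eq:E}
(\cE F)_k(t):=x^{\alpha_k}\int_0^\infty\eps_k(\log y)\,\delta_kF(x,y)\,y^{-1-\alpha_k}\ud y,\qquad x=\re^t,
\end{equation}
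and let $\cL:=\cE_{\one}$. These operators annihilate constant multiples of $\one$, and translating both $\eps$ and $F$ translates $\cE_\eps F$. Our aim is to solve $(\cL+\cE)F=0$.

Note that $1/W_k(\zeta)=\cot\pi\chi_k(\alpha_k-\zeta)-a_k$, which vanishes at $\zeta=0$.

\begin{lemma}\label{lem:symbol}
Let $\eps(t)=\re^{\zeta t}\be$ and $F(t)=\re^{\nu t}\bb$, where $0<\alpha_k-\Rea\zeta<1/\chi_k$ and $-1<\Rea\nu<\alpha_k-\Rea\zeta$. Then
\[
(\cE F)_k(t)=\re^{(\nu+\zeta)t}e_k\frac{\Gamma(1+\nu)\Gamma(\alpha_k-\zeta-\nu)}{\Gamma(1+\alpha_k-\zeta)}\Bigl[\bigl((P-D(\nu))\bb\bigr)_k+\frac{\sin\pi\nu}{W_k(\zeta)}\beta_k\Bigr].
\]
\end{lemma}

This lemma and the next two are proved in the appendix. Let $B(\nu)$ be diagonal with entries $\Gamma(\alpha_k-\nu)/\Gamma(1+\alpha_k)$. The case $\zeta=0$ says that $\cL(\re^{\nu t}\bb)=\re^{\nu t}\Lambda(\nu)\bb$, where
\[
\Lambda(\nu):=\Gamma(1+\nu)B(\nu)(P-D(\nu)).
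\]
By the choice of $\bt$, $\Lambda(\nu)(\one+\nu\bt)=O(\nu^2)$ as $\nu\to0$.

Let $F^0(t):=t\one+\bt$, the derivative of $\re^{\nu t}(\one+\nu\bt)$ at $\nu=0$. Take $\eps(t)=\re^{\zeta t}\be$ with $\zeta=i\omega\ne0$, let $\bz$ be as in~\eqref{eq:q}, and let $Z$ be diagonal with entries $z_k$. For imaginary $\nu\ne0$, Lemma~\ref{lem:symbol} gives
\begin{align}
\cE F^0&=\pi\re^{\zeta t}B(\zeta)\bz,\label{eq:K1}\\
-\cE\bigl(\re^{\nu t}\Lambda(\nu)^{-1}B(\nu)\bb\bigr)&=\re^{(\nu+\zeta)t}B(\nu+\zeta)Z\bigl(M(\nu)-W(\zeta)\bigr)\bb.\label{eq:K2}
\end{align}
It also gives $\cE F^0=0$ when $\eps$ is constant.

\subsection{Estimates in weighted H\"older norms}

Fix $s>0$ such that, for every $k$, $4s<\min(1/2,\alpha_k)$ and $(\alpha_k,\alpha_k+4s]$ contains no integer. A number $\kappa\in(0,s)$ will be fixed in Lemma~\ref{lem:inverse}. A \emph{$\lambda$-weight} is a positive function $N$ on $\R$ with $N(u)\le\re^{\lambda|u-t|}N(t)$ for all $t,u$. Put
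\[
\|f\|_{r,N}:=\max_k\sup_t\frac{\|f_k\|_{C^r[t-1,t+1]}}{N(t)},
\]
where $C^r$ is the H\"older norm, or the supremum norm if $r=0$. In $\|F\|_{\alpha+r,N}$ the $k$th component is measured in $C^{\alpha_k+r}$. The local size of $\eps$ is
\[
\beps(t):=\Bigl(\int_\R\re^{-\kappa|u-t|/4}|\eps(u)|^2\ud u\Bigr)^{1/2}\le C\|\eps\|_\infty .
\]
It is a $\kappa/8$-weight, except in the trivial case where $\eps=0$ a.e.

A \emph{symbol of order $d$} is a function $m$, analytic on $|\Rea\nu|\le2\kappa$, with $|m^{(j)}(\nu)|\le C_j(1+|\nu|)^{d-j}$ there for all $j\ge0$. We use the same letter for the convolution operator taking $\re^{\nu t}$ to $m(\nu)\re^{\nu t}$. A symbol of every order is called \emph{smoothing}. Its kernel and all derivatives of its kernel are $O(\re^{-2\kappa|t|})$, so it preserves bounds by $\kappa$-weights up to a constant.

\begin{lemma}\label{lem:inverse}
For small enough $\kappa$, the matrix $\Lambda(\nu)$ is invertible when $|\Rea\nu|\le2\kappa$ and $\nu\ne0$, and
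\begin{equation}\label{eq:split}
\Lambda(\nu)^{-1}=\nu^{-2}\re^{\nu^2}(\one+\nu\bt)\rho(\nu)+R(\nu),\qquad\rho(\nu)=\re^{\nu^2}(\rho_0+\nu\rho_1).
\end{equation}
Here $\rho_0,\rho_1$ are real row vectors, $\rho_0B(0)=2\sigma^{-2}\bmu^\top$, and $R$ is a matrix of symbols. For every $\kappa$-weight $N$ and $r\in\{s,2s\}$ we have $\|Rf\|_{\alpha+r,N}\le C\|f\|_{r,N}$. Also $\cL F=\Lambda F$ whenever $\|F\|_{\alpha+2s,N}<\infty$.
\end{lemma}

\begin{lemma}\label{lem:E}
For every $\kappa$-weight $N$ and $r\in\{s,2s,3s\}$,
\[
\|\cE F\|_{r,N}\le C\|\eps\|_\infty\|F\|_{\alpha+r,N},\qquad\|\cE F\|_{r-s,\beps N}\le C\|F\|_{\alpha+r,N}.
\]
\end{lemma}

The second bound gives up some regularity in return for depending on $\eps$ only through its local size.

\subsection{The effective drift}\label{sec:drift}

Let $g$ be a continuous scalar function with $|g|\le N$ for a $\kappa/2$-weight $N$. Put $h(t):=\int_0^tg$, and let $\cH g$ be the result of applying the smoothing symbol $\re^{\nu^2}(\one+\nu\bt)$ to $h$. Thus $\cH g$ is a Gaussian average of $h\one+g\bt$, and $\cH1=F^0$. For each fixed $t$, with $N_t(u):=N(t)\re^{\kappa|u-t|}$, we have $\|\cH g-h(t)\one\|_{\alpha+3s,N_t}\le C$. So Lemma~\ref{lem:E} yields
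\begin{equation}\label{eq:EH}
\|\cE\cH g\|_{2s,\beps N}\le C .
\end{equation}

Now let $\eps$ be real with $\|\eps\|_\infty\le\eps_0$. If $\eps_0$ is small, then $\cE R$ has norm at most $1/2$ for $\|\cdot\|_{s,N'}$ and $\|\cdot\|_{2s,N'}$, for every $\kappa$-weight $N'$. We may therefore define
\begin{equation}\label{eq:A}
f:=-\sum_{j\ge0}(-\cE R)^j\cE\cH g,\qquad F:=\cH g+Rf,\qquad\cA_\eps g:=-\rho f .
\end{equation}
Then $f=-\cE F$ and $\|f\|_{2s,\beps N}\le C$.

\begin{lemma}\label{lem:A}
If $g'=-\cA_\eps g$, then $(\cL+\cE)F=0$. For any $g$ as above, and $\|\eps\|_\infty,\|\eps'\|_\infty\le\eps_0$, we have the pointwise bounds
\begin{gather}
|\cA_\eps g|\le C\beps N,\qquad|\cA_\eps g-\cA_{\eps'}g|\le C\,\overline{\eps-\eps'}\,N,\label{eq:A1}\\
|\cA_\eps g-\rho\cE\cH g|\le C\beps^2N,\qquad|\cA_\eps g-\rho\cE\cH g+\rho\cE R\cE\cH g|\le C\beps^3N.\label{eq:A2}
\end{gather}
\end{lemma}
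\begin{proof}
The function $\mathbf k(\nu):=\nu^{-2}\re^{\nu^2}\Lambda(\nu)(\one+\nu\bt)$ is a smoothing symbol, and~\eqref{eq:split} gives $\mathbf k\rho+\Lambda R=I$. If $h''=g'=\rho f$, then $\cL F=\mathbf kh''+\Lambda Rf=f=-\cE F$.

The first bound follows from the bound on $f$. Lemmas~\ref{lem:inverse} and~\ref{lem:E} give in turn $\|\cE Rf\|_{s,\beps^2N}\le C$ and $\|(\cE R)^2f\|_{0,\beps^3N}\le C$. Since $f=-\cE\cH g-\cE Rf$, this proves~\eqref{eq:A2}. Finally, if $f^*$ corresponds to $\eps'$, then $(I+\cE_{\eps'}R)(f-f^*)=-\cE_{\eps-\eps'}(\cH g+Rf)$. The right-hand side is bounded in $\|\cdot\|_{s,\overline{\eps-\eps'}N}$, and hence so is $f-f^*$.
\end{proof}

For continuous real $b$ with $\|b\|_\infty\le\kappa/8$, define
\[
g_{b,t}(u):=\exp\Bigl(-\int_t^ub\Bigr),\qquad(\Psi_\eps b)(t):=(\cA_\eps g_{b,t})(t)=\frac{(\cA_\eps g_{b,0})(t)}{g_{b,0}(t)}.
\]
Then $g=g_{b,0}$ solves $g'=-\cA_\eps g$ if and only if $\Psi_\eps b=b$.

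\begin{lemma}\label{lem:b}
If $\eps_0$ is small enough, then $\Psi_\eps$ is a contraction of this set of functions. Its fixed point $b_\eps=\lim_n\Psi_\eps^n0$ satisfies
\begin{equation}\label{eq:b}
|b_\eps|\le C\beps,\qquad|b_\eps-b_{\eps'}|\le C\,\overline{\eps-\eps'},\qquad|b_\eps-\rho\cE F^0|\le C\beps^2 .
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:A1}, $|\Psi_\eps b|\le C\beps\le\kappa/8$. If $|b-\tilde b|\le N$ for a $\kappa/8$-weight $N$, then
\[
|g_{b,t}(u)-g_{\tilde b,t}(u)|\le N(t)|u-t|\re^{\kappa|u-t|/4}\le CN(t)\re^{\kappa|u-t|/2}.
\]
Hence $|\Psi_\eps b-\Psi_\eps\tilde b|\le C\beps N\le N/2$. Taking $N$ constant gives the contraction. By this inequality, \eqref{eq:A1} and induction, $|\Psi^n_\eps0-\Psi^n_{\eps'}0|\le2C\,\overline{\eps-\eps'}$, which gives the second bound. Taking $N=C\beps$ gives $|b_\eps-\cA_\eps1|\le C\beps^2$, and the third bound follows from~\eqref{eq:A2}.
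\end{proof}

\subsection{Supermartingale conditions}

\begin{proof}[Proof of Theorem~\ref{thm:test}(a).]
In this proof constants may depend on the densities. Take $\eps$ from~\eqref{eq:eps} and $g=\re^{-V}$. The function $F$ of~\eqref{eq:A} satisfies $(\cL+\cE)F=0$ and $F=h\one+O(g)$. As $t\to\infty$ we have $\beps(t)\to0$, so $g'=o(g)$. It follows that $g=o(h)$ if $h(\infty)=\infty$, and $g=o(h(\infty)-h)$ otherwise.

Let $G(t):=-\re^{-\kappa t}\Lambda(-\kappa)^{-1}\one$. Then $G=o(g)$, and $(\cL+\cE)G=-\re^{-\kappa t}(\one+o(1))$ by Lemma~\ref{lem:E}. Define
\[
\Phi:=F+G\quad\text{if }h(\infty)=\infty,\qquad\Phi:=h(\infty)\one-F+G\quad\text{otherwise}.
\]
All components of $\Phi$ are eventually positive. They tend to $\infty$ in the first case and to $0$ in the second. For a large fixed $x_1$, let $\varphi(x,k):=\Phi_k(\log x)$ for $x\ge x_1$ and $\varphi(x,k):=1$ for $x<x_1$.

We compare the mean increment~\eqref{eq:increment} of $\varphi$ with $\chi_kc_kx^{-\alpha_k}((\cL+\cE)\Phi)_k(\log x)$. Note that $\|\Phi\|_{\alpha+2s,N}<\infty$ for $N(t)=\re^{\kappa|t|}$. The two jump kernels differ only for $y<\re^{t_0}$, where $|\delta_k\Phi(x,y)|\le Cx^\kappa(y/x)^{\alpha_k+2s}$. This costs $O(x^{\kappa-\alpha_k-2s})$. Changing the function on $(0,x_1)$ costs $O(x^{-1-\alpha_k})$, since $\Phi(\log x)$ is integrable there. As $\kappa<s$, we obtain
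\[
\Exp_{x,k}[\varphi(X_1,\xi_1)]-\varphi(x,k)=-\chi_kc_kx^{-\alpha_k-\kappa}(1+o(1)),
\]
which is negative for all $x\ge x_2$, say.

By (A1), from a bounded set the walk can pass any given level in one step, and enter any given neighbourhood of the origin in two steps, with probabilities bounded away from zero. In particular $\limsup X_n=\infty$ a.s.

Suppose that $h(\infty)=\infty$. The process $\varphi(X_n,\xi_n)$, stopped when $X_n\le x_2$, is a non-negative supermartingale and so converges. Since $\varphi\to\infty$, it is stopped a.s. Thus $[0,x_2]$ is visited infinitely often, and the conditional Borel--Cantelli lemma gives $\liminf X_n=0$ a.s.

Suppose instead that $h(\infty)<\infty$, and let $a\ge x_2$. By optional stopping, the probability of ever reaching $[0,a]$ from $(x,k)$ is at most $\varphi(x,k)/\inf_{[0,a]\times\cS}\varphi$. This is below $1/2$ for large $x$. So each visit to $[0,a]$ is the last with probability bounded away from zero, and the number of visits has finite mean.
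\end{proof}

\subsection{Expansion of the potential}\label{sec:expansion}

\begin{proof}[Proof of Theorem~\ref{thm:test}(b) and (c).]
Write $b=b_\eps$ and $b_1:=\rho\cE F^0$. The map $\eps\mapsto\cE_\eps F^0$ is convolution with an integrable kernel. By Lemma~\ref{lem:symbol} its multiplier is diagonal with entries $\pi/((\alpha_k-\zeta)W_k(\zeta))$, and these vanish at $\zeta=0$. Hence $b_1=-g_1'$, where $g_1$ is obtained from $\eps$ by a smoothing symbol. In particular $|g_1|\le C\beps$. By~\eqref{eq:b},
\[
|g_{b,t}(u)-1-g_1(u)+g_1(t)|\le C\beps(t)^2\re^{\kappa|u-t|/2}.
\]
Insert this in $b(t)=(\cA_\eps g_{b,t})(t)$ and use~\eqref{eq:A1} and~\eqref{eq:A2}. The result is
\[
b=-g_1'+g_1g_1'+b_2+O(\beps^3),\qquad b_2:=\rho\cE_\eps F^1_\eps,\quad F^1_\eps:=\cH g_1-R\cE_\eps F^0 .
\]
The first two terms have bounded primitives. Jensen's inequality gives $\int_0^T\beps^3\le C(1+\int_0^T|\eps|^3)$. It remains to treat $b_2=b_2[\eps]$.

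The expression $\rho\cE_\eps F^1_{\eps'}$ is bilinear in bounded functions $\eps,\eps'$ of any size. By~\eqref{eq:EH} and Lemmas~\ref{lem:inverse} and~\ref{lem:E}, its modulus is at most $C\beps\,\overline{\eps'}$. Hence $\int_\R b_2[\eps]$ is a quadratic form on $L^2\cap L^\infty$ that is continuous for the $L^2$ norm. Let $\eps^T$ equal $\eps$ on $[0,T]$ and vanish elsewhere. Then $\overline{\eps-\eps^T}$ inside $[0,T]$, and $\overline{\eps^T}$ outside it, decay exponentially with the distance to $\{0,T\}$. So $\int_0^Tb_2[\eps]=\int_\R b_2[\eps^T]+O(1)$.

To identify the form, take a real $\eps$ whose Fourier transform $\hat\eps$ is smooth with compact support in $\R\setminus\{0\}$. Let $\bz(\omega)$ correspond to $\be=\hat\eps(\omega)$ as in~\eqref{eq:q}. By~\eqref{eq:K1} and~\eqref{eq:split}, up to a constant multiple of $\one$,
\[
F^1_\eps(t)=-\frac12\int_\R\re^{i\omega t}\Lambda(i\omega)^{-1}B(i\omega)\bz(\omega)\ud\omega .
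\]
Apply~\eqref{eq:K2} and integrate over $t$, which selects $\zeta=-\nu$. Since $\rho_0B(0)=2\sigma^{-2}\bmu^\top$,
\[
\int_\R b_2[\eps]=\frac1{\sigma^2}\int_\R\bigl\langle\bz(\omega),(M(i\omega)-W(-i\omega))\bz(\omega)\bigr\rangle\ud\omega=\frac1{2\pi}\int_\R q_\omega(\hat\eps(\omega))\ud\omega,
\]
where we took real parts in the last step. The left side is $O(\|\eps\|_2^2)$, so concentrating $\hat\eps$ near $\pm\omega$ shows that $q_\omega$ is bounded uniformly in $\omega$. The identity then extends by density to $L^2\cap L^\infty$. Thus $\int_\R b_2[\eps^T]=Q(T)$, and (b) follows.

For (c), a constant function $\eps'$ has $\cE_{\eps'}F^0=0$, and so $b_{\eps'}=0$. Apply~\eqref{eq:b} at $t$ with $\eps'\equiv\eps(t)$. Minkowski's inequality gives $|b(t)|\le C\int\re^{-\kappa|u-t|/8}\,|\mathrm d\eps|(u)$ for a.e.\ $t$, so $b$ is integrable.
\end{proof}

\section{Optimal rates}\label{sec:rates}

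\subsection{The sign of the quadratic term}

\begin{lemma}\label{lem:sign}
We have $q_\omega\le0$ for all $\omega\ne0$ if and only if the complex is balanced. Under {\rm(B1)}, $q_\omega=0$.
\end{lemma}
\begin{proof}
In~\eqref{eq:q} write $\bz=(D(i\omega)-P)\bb$. The map $\be\mapsto\bb$ is a bijection. Put $S_k:=\sin2\pi\gamma_k$ and $\tau_k:=\bar\beta_k(P\bb)_k$. We have $\Rea W_k(i\omega)=-S_k/2=-a_k/(1+a_k^2)$, and $D_k(i\omega)=\cosh\pi\omega-ia_k\sinh\pi\omega$. Expanding gives
\begin{align}
\frac{\sigma^2}{2\pi}q_\omega(\be)=\sum_k\mu_k\Bigl[&\tfrac12S_k\bigl(|\beta_k|^2+|(P\bb)_k|^2\bigr)\nonumber\\
&-\cosh(\pi\omega)S_k\Rea\tau_k+\sinh(\pi\omega)\cos(2\pi\gamma_k)\Ima\tau_k\Bigr].\label{eq:qbeta}
\end{align}
Under (B1) this vanishes, because $\langle\bb,P\bb\rangle$ is real.

Next suppose that $P$ is reversible and bipartite, with classes $\cS_-,\cS_+$ on which $\gamma_k$ equals $\gamma<1/2$ and $1-\gamma$ respectively. Write $\bb=\bb_-+\bb_+$ accordingly. The terms involving $\tau_k$ cancel by reversibility, leaving
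\begin{equation}\label{eq:bip}
q_\omega(\be)=\frac{\pi\sin2\pi\gamma}{\sigma^2}\Bigl[\bigl(\|\bb_-\|^2-\|P\bb_-\|^2\bigr)-\bigl(\|\bb_+\|^2-\|P\bb_+\|^2\bigr)\Bigr].
\end{equation}
Each of the two differences is non-negative, and is zero if $\bb$ is constant on the class concerned. Under (B2) we are in this situation with $\cS_-=\{o\}$, so $q_\omega\le0$.

Conversely, suppose that $q_\omega\le0$ for all $\omega$. Divide~\eqref{eq:qbeta} by $\cosh\pi\omega$ and let $\omega\to\infty$ with $\bb$ fixed. We find that the Hermitian matrix with entries
\[
\frac1{2i}\bigl(\mu_kp(k,j)\re^{-2\pi i\gamma_k}-\mu_jp(j,k)\re^{2\pi i\gamma_j}\bigr)
\]
is negative semidefinite. If $\gamma_k\ge1/2$, its diagonal entry $-\mu_kp(k,k)S_k$ is non-negative, so the whole of row $k$ vanishes. For such $k$ and all $j$, therefore,
\begin{equation}\label{eq:edge}
\mu_kp(k,j)=\mu_jp(j,k),\qquad\text{and }\gamma_j+\gamma_k=1\text{ whenever }p(k,j)>0 .
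\end{equation}
If some $\gamma_k=1/2$, irreducibility gives (B1). Otherwise the sets $\cS_-:=\{k:\gamma_k<1/2\}$ and $\cS_+:=\{k:\gamma_k>1/2\}$ are both non-empty by (A2), and (A2) and~\eqref{eq:edge} give
\[
\sum_{j\in\cS_-}\mu_ja_j=-\sum_{k\in\cS_+}\mu_ka_k=\sum_{j\in\cS_-}\mu_ja_j\sum_{k\in\cS_+}p(j,k).
\]
Since $a_j>0$ on $\cS_-$, every transition from $\cS_-$ leads to $\cS_+$. So $P$ is reversible and bipartite, $\gamma_k$ is constant on each class, and~\eqref{eq:bip} applies. Taking $\bb$ to be the indicator of some $o\in\cS_-$ gives $\sum_k\mu_kp(k,o)(1-p(k,o))\le0$. Thus every neighbour $k$ of $o$ has $p(k,o)=1$, and irreducibility gives (B2).
\end{proof}

\subsection{Periodic perturbations}

Let $\eps(t)=\sum_\zeta\re^{\zeta t}\be_\zeta$ be a real periodic trigonometric polynomial with no constant term. Let $\bz_\zeta$ and $Z_\zeta$ correspond to $\be_\zeta$ as in~\eqref{eq:K1} and~\eqref{eq:K2}. Define
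\begin{align*}
m_2&:=\sum_{\zeta=i\omega}q_\omega(\be_\zeta),\\
m_3&:=\frac{2\pi}{\sigma^2}\sum_{\zeta_1+\zeta_2+\zeta_3=0}\bmu^\top Z_{\zeta_3}\bigl(M(-\zeta_3)-W(\zeta_3)\bigr)Z_{\zeta_2}\bigl(M(\zeta_1)-W(\zeta_2)\bigr)\bz_{\zeta_1}.
\end{align*}
We write $\av$ for the mean over a period.

\begin{lemma}\label{lem:periodic}
Suppose that $\eps$ has period $L\le L_0$ and that $\eta:=\|\eps\|_\infty\le\eps_0$. Then $b_\eps$ has period $L$, and $m:=\av b_\eps$ satisfies
\[
(1+O(\eta))\,m=m_2+m_3+O(\eta^4).
\]
The implied constants depend only on the complex and $L_0$.
\end{lemma}
\begin{proof}
Periodicity follows from uniqueness of the fixed point. A constant multiple of $\re^{-V(t)}$ has the form $\re^{-mt}g(t)$, where $g$ is periodic, $\av g=1$ and $g=1+O(\eta)$. This function solves the equation of Lemma~\ref{lem:A}. Hence, by~\eqref{eq:A1},
\[
g'(t)=mg(t)-\bigl(\cA_\eps[\re^{-m(\cdot-t)}g]\bigr)(t)=m+(\rho f)(t)+O(\eta|m|),
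\]
where $f$ is the periodic function associated with $g$ in~\eqref{eq:A}. Averaging gives $(1+O(\eta))m=-\rho_0\av f$.

Let $\cJ$ be the operator that subtracts the mean of a periodic function and then takes the primitive of mean zero. Then $g=1+\cJ\rho f+O(\eta|m|)$. With $\cG:=\cH\cJ\rho+R$, the identity $f=-\cE(\cH g+Rf)$ becomes
\[
f=-\cE F^0-\cE\cG f+O(\eta^2|m|)
\]
in the norm $\|\cdot\|_{2s,1}$. In this norm $f=O(\eta)$, and $\cE\cG$ has operator norm $O(\eta)$ on $L$-periodic functions. Iterating, we get
\[
(1+O(\eta))m=\sum_{j=0}^2\rho_0\av\bigl((-\cE\cG)^j\cE F^0\bigr)+O(\eta^4).
\]
By~\eqref{eq:split}, $\cG$ acts at each frequency $\nu\ne0$ as $\Lambda(\nu)^{-1}$, up to a constant multiple of $\one$. Since $\eps$ has no constant term, the term $j=0$ vanishes, and only non-zero intermediate frequencies contribute to the other two. By~\eqref{eq:K1} and~\eqref{eq:K2}, these terms equal $m_2$ and $m_3$.
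\end{proof}

Under (B2) the quadratic term works against transience. The next lemma shows that it decays exponentially with the frequency, while the cubic term decays at most polynomially.

\begin{lemma}\label{lem:cubic}
Suppose that the complex is balanced and not oscillating. There are $c,C>0$ such that for each $\omega\ge1$ there is an $\eps$ as above, of period $2\pi/\omega$, with
\[
\|\eps\|_\infty\le C,\qquad|m_2|\le C\re^{-\pi\omega},\qquad m_3\ge c\,\omega^{-9}.
\]
\end{lemma}
\begin{proof}
We first choose a real $\bphi$ with $\|\bphi\|=1$ and $P\bphi=\lambda\bphi$, where $|\lambda|<1$. Under (B1) this is possible: the spectrum is real, the eigenvalues $\pm1$ are at most simple, and they exhaust the spectrum only for an oscillating complex. Under (B2) we have $|\cS|\ge3$, so we can take $\phi_o=0$ and $\sum_kp(o,k)\phi_k=0$, which gives $\lambda=0$. In both cases $\gamma_k$ and $D_k$ take common values $\gamma_*$ and $D_*$ on the support of $\bphi$.

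Let $\bpsi:=\one$ under (B1), and let $\bpsi$ be the indicator of $o$ under (B2). With $\zeta=i\omega$, define $\eps$ to have frequencies $\pm\zeta,\pm2\zeta$ and
\[
\bz_{\pm\zeta}=\omega^{-3}\re^{\pi\omega/2}\bphi,\qquad\bz_{\pm2\zeta}=-\omega^{-3}\re^{\pi\omega}\bpsi .
\]
For $\omega\ge1$, $W_k(i\omega)$ is bounded and $|\Gamma(1+\alpha_k-i\omega)|\le C\omega^3\re^{-\pi\omega/2}$. So $\|\eps\|_\infty\le C$.

Under (B1), $m_2=0$. Under (B2), the vector $(D(\nu)-P)^{-1}\bpsi$ is constant on $\cS\setminus\{o\}$, with value
\begin{equation}\label{eq:hub}
\frac1{D_o(\nu)D_*(\nu)-1}=-\frac{\sin^2\pi\gamma_*}{\sin^2\pi\nu}.
\end{equation}
By~\eqref{eq:bip}, the frequencies $\pm2\zeta$ therefore contribute nothing to $m_2$. At $\pm\zeta$ we have $\bb=\bz_{\pm\zeta}/D_*(\pm\zeta)=O(\re^{-\pi\omega/2})$, so $|m_2|\le C\re^{-\pi\omega}$.

It remains to compute $m_3$. We have $M(\pm\zeta)\bphi=M_\pm\bphi$, where $M_\pm:=\pm\sin(\pi\zeta)/(D_*(\pm\zeta)-\lambda)$. On the support of $\bphi$, the vector $\bpsi$ equals a constant $\psi_*$, and $M(\pm2\zeta)\bpsi$ equals a constant $\pm M_0$. Namely, using~\eqref{eq:hub} in the second case,
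\[
\psi_*=1,\ M_0=-\cot\pi\zeta\ \text{ under (B1)};\qquad\psi_*=0,\ M_0=-\frac{\sin^2\pi\gamma_*}{\sin2\pi\zeta}\ \text{ under (B2)}.
\]
The triples in $m_3$ are $(\zeta,\zeta,-2\zeta)$, $(\zeta,-2\zeta,\zeta)$, $(-2\zeta,\zeta,\zeta)$ and their negatives. By reversibility, $M(\nu)$ is symmetric for the bilinear form $\sum_k\mu_k\beta_k\beta_k'$. Write $W_k=W_k(\zeta)$ and $\tilde W_k=W_k(-2\zeta)$. Then $m_3=-4\pi\sigma^{-2}\omega^{-9}\re^{2\pi\omega}\Rea\sum_k\mu_k\phi_k^2Y_k$, where the three triples contribute, in order, the three terms of
\begin{align*}
Y_k&=(M_0-\psi_*\tilde W_k)(M_+-W_k)+\psi_*(M_--W_k)(M_+-\tilde W_k)\\
&\qquad-(M_--W_k)(M_0+\psi_*W_k)\\
&=M_0(M_+-M_-)+\psi_*\bigl[M_+M_--(W_k+\tilde W_k)(M_++M_-)+W_k^2+2W_k\tilde W_k\bigr].
\end{align*}
Under (B1) we have $M_-=-M_+$, and $W_k^2+2W_k\tilde W_k=1$ because $\cot^2x-2\cot x\cot2x=1$. So $Y_k=2M_0M_+-M_+^2+1$. Under (B2) we have $M_+-M_-=\sin(2\pi\zeta)/|D_*(\zeta)|^2$. In both cases this simplifies to
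\[
Y_k=-\frac{(1-\lambda^2)\sin^2\pi\gamma_*}{|D_*(\zeta)-\lambda|^2}.
\]
Since $|D_*(\zeta)-\lambda|\le C\re^{\pi\omega}$, we get $m_3\ge c\,\omega^{-9}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rates}}

\begin{proof}[Proof of parts (b) and (c).]
If $\eps(t)=o(t^{-1/2})$, then Theorem~\ref{thm:test}(b) gives $V(T)=o(\log T)$. If the complex is balanced and $\eps(t)=o(t^{-1/3})$, then $Q\le0$ by Lemma~\ref{lem:sign}, so $V(T)\le o(\log T)$. In both cases the walk is recurrent by Theorem~\ref{thm:test}(a).

For the transient examples, let $K\ge1$ and define periodic functions $\eps^{(n)}$ as follows.
\begin{itemize}
\item If the complex is not balanced, use Lemma~\ref{lem:sign} to fix $\omega$ and $\be$ with $q_\omega(\be)>0$. Take $\eps^{(n)}(t)=K2^{-n/2}\Rea(\re^{i\omega t}\be)$.
\item Under (B1), take $K2^{-n/3}$ times the function of Lemma~\ref{lem:cubic} with $\omega=1$. Recall that $m_2=0$ here.
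\item Under (B2), take $Kn^32^{-n/3}$ times the function of Lemma~\ref{lem:cubic} with $\omega=n$.
\end{itemize}
In each case the periods are bounded, and Lemma~\ref{lem:periodic} gives $\av b_{\eps^{(n)}}\ge cK2^{-n}$ for $n\ge n_0(K)$, with $c>0$ independent of $K$. We take $n_0$ so large that also $\|\eps^{(n)}\|_\infty\le\eps_0$ for $n\ge n_0$.

Let $\eps:=\eps^{(n)}$ on $[2^n,2^{n+1})$ for $n\ge n_0$, and $\eps:=0$ before $t_0:=2^{n_0}$. This function arises from densities satisfying (A1): take $v_k(y)=c_k$ for $y<\re^{t_0}$ and $v_k(y)=c_k(1+\eps_k(\log y))y^{-1-\alpha_k}$ otherwise, with $c_k$ the normalizing constant. Then $\Delta(y)$ has the order claimed.

By~\eqref{eq:b}, on $[2^n,2^{n+1}]$ the difference $b_\eps-b_{\eps^{(n)}}$ decays exponentially with the distance to the endpoints. Hence
\[
V(t)-V(2^n)\ge cK2^{-n}(t-2^n)-C,\qquad2^n\le t\le2^{n+1},
\]
with $C$ independent of $n$ and $K$. Choose $K$ with $cK\ge C+1$. Then $V\ge n-O(1)$ on $[2^n,2^{n+1}]$, so $\int_0^\infty\re^{-V}<\infty$ and the walk is transient.
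\end{proof}

\begin{proof}[Proof of part (a).]
A single half-line may be replaced by two identical alternating copies. So let $\cS=\{1,2\}$, in which case (A2) says that $\gamma_1+\gamma_2=1$. By Theorem~\ref{thm:test}(a), it is enough to show that the walk started from $(1,1)$ spends infinite expected time in some bounded set.

Let $H_k>0$ be the size of the first strict descending ladder height of a random walk with step density $w_k$. It is finite a.s.\ and has a density. We claim that $1-\Exp\re^{-\lambda H_k}\sim C_k\lambda^{\gamma_k}$ as $\lambda\downarrow0$, with $C_k>0$. This is immediate if $\chi_k=1$. If $\chi_k=1/2$, the Wiener--Hopf factorization reads $1-\hat w_k(u)=|1-\Exp\re^{iuH_k}|^2$; see~\cite[Chapter~XVIII]{feller}. The function $1-\Exp\re^{-\lambda H_k}$ has positive real part for $\Rea\lambda>0$. It is therefore outer, and Poisson's formula gives
\[
\log\bigl(1-\Exp\re^{-\lambda H_k}\bigr)=\frac1\pi\int_0^\infty\frac{\log(1-\hat w_k(\lambda u))}{1+u^2}\ud u,\qquad\lambda>0 .
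\]
The ratio $(1-\hat w_k(u))/\min(1,u^{\alpha_k})$ is bounded away from $0$ and $\infty$ and has a limit as $u\downarrow0$. The claim follows by dominated convergence.

Let $U_n$ be a sum of $n$ independent copies of $H_1$. Independently, let $U'_m$ be $1$ plus a sum of $m$ independent copies of $H_2$. Observed at its inward ladder epochs, our walk is at distance $|U'_m-U_n|$ from the origin. Here $(m,n)$ starts at $(0,0)$, and each step increases $n$ if $U_n<U'_m$ and increases $m$ otherwise. Every pair with $U'_{m-1}<U_n<U'_m$ is visited. Choose $a>0$ with $\mathbb P[a<H_2<a+1]>0$. The expected time spent in $[0,a+1]$ is then at least
\[
\mathbb P[a<H_2<a+1]\sum_{m,n\ge1}\mathbb P[0<U_n-U'_m<a].
\]
By the claim, $n^{-1/\gamma_1}U_n$ and $m^{-1/\gamma_2}U'_m$ converge in law to positive stable variables. Let $f_1$ be the density of the first limit, which is continuous and positive on $(0,\infty)$. Stone's local limit theorem~\cite{stone} gives
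\[
\mathbb P[x<U_n<x+a]=n^{-1/\gamma_1}\bigl(af_1(xn^{-1/\gamma_1})+o(1)\bigr)
\]
uniformly in $x$. So for large $n$, each term with $n^{\gamma_2/\gamma_1}\le m\le2n^{\gamma_2/\gamma_1}$ is at least a positive constant times $n^{-1/\gamma_1}$. The double sum diverges, because $n^{(\gamma_2-1)/\gamma_1}=1/n$.
\end{proof}

\appendix
\section{Technical results}\label{sec:app}

\subsection{Integral computations}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}.]
By scaling we may take $t=0$. Put $a:=\alpha_k-\zeta$ and $J:=\Gamma(1+\nu)\Gamma(a-\nu)/\Gamma(1+a)$. For $0<\Rea a<1$, Euler's beta integrals and the reflection formula give
\begin{gather*}
\int_1^\infty\frac{(y-1)^\nu}{y^{1+a}}\ud y=J,\qquad
\int_0^\infty\frac{(1+y)^\nu-1}{y^{1+a}}\ud y=\frac{\Gamma(-a)\Gamma(a-\nu)}{\Gamma(-\nu)}=J\frac{\sin\pi\nu}{\sin\pi a},\\
\int_0^1\frac{(1-y)^\nu-1}{y^{1+a}}\ud y-\int_1^\infty\frac{\mathrm dy}{y^{1+a}}=\frac{\Gamma(-a)\Gamma(1+\nu)}{\Gamma(1+\nu-a)}=J(\cot\pi a\sin\pi\nu-\cos\pi\nu).
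\end{gather*}
The second integral occurs only when $\chi_k=1/2$, and $\cot\pi a+1/\sin\pi a=\cot(\pi a/2)$. So for either type,
\[
(\cE F)_k(0)=e_kJ\bigl[(P\bb)_k+(\cot(\pi\chi_ka)\sin\pi\nu-\cos\pi\nu)\beta_k\bigr].
\]
For $\chi_k=1/2$ this extends to the full stated range by analytic continuation in $(a,\nu)$.
\end{proof}

\subsection{H\"older estimates}

\begin{proof}[Proof of Lemma~\ref{lem:E}.]
By translation it suffices to estimate $(\cE F)_k$ on $[-1,1]$ when $N(0)=1$ and $\|F\|_{\alpha+r,N}=1$. Equivalently, we estimate the integral in~\eqref{eq:E} as a function of $x\in[\re^{-1},\re]$. Let $x,x'$ lie in this interval, put $d:=|x-x'|$, and drop the index $k$.

For $y\le1/4$, only the values of $\tilde F$ on $[1/10,3]$ matter. There $\tilde F$ is bounded in $C^{\alpha+r}$, and $\alpha+r<1/\chi$. Hence, with $r':=\min(1,\alpha+r)>r$,
\[
|\delta F(x,y)|\le Cy^{\alpha+r},\qquad|\delta F(x,y)-\delta F(x',y)|\le Cy^{\alpha+r}\min(1,d/y)^{r'}.
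\]
This range of $y$ satisfies the first estimate of the lemma, because $\int_0^\infty y^{r-1}\min(1,d/y)^{r'}\ud y=Cd^r$. For the second estimate use $\min(1,d/y)^{r'}\le(d/y)^{r-s}$, together with the Cauchy--Schwarz bound $\int_0^{1/4}|\eps(\log y)|y^{s-1}\ud y\le C\beps(0)$.

For $y>1/4$, put $\Theta(z):=|z|^{-3s-\kappa}+|z|^\kappa$. Then $|\tilde F|\le C\Theta$, and for $z,z'\ne0$,
\[
|\tilde F(z)-\tilde F(z')|\le C|z-z'|^r\bigl(\Theta(z)+\Theta(z')\bigr).
\]
Indeed, if $|z-z'|\le\frac12\max(|z|,|z'|)$ this follows from the $C^r$ bound on $F$, and otherwise it follows from $|\tilde F(z)|\le\max(|z|^\kappa,|z|^{-\kappa})$. Finally, Cauchy--Schwarz gives
\[
\int_{1/4}^\infty|\eps(\log y)|\bigl(1+\Theta(x\pm y)\bigr)y^{-1-\alpha}\ud y\le C\beps(0),
\]
since $3s+\kappa<1/2$ and $2\kappa<\alpha$. So this range contributes at most $C\beps(0)$ to the $C^r$ norm, which suffices for both estimates.
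\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inverse}.]
We use two standard facts about a Fourier multiplier on $\R$ whose $j$th derivative is $O((1+|\omega|)^{d-j})$ for every $j$; see~\cite[Chapter~VI, \S\S4 and~5.3]{stein}. It maps $C^r(\R)$ boundedly to $C^{r-d}(\R)$ when $r$ and $r-d$ are positive non-integers. Away from the origin its kernel is smooth and rapidly decreasing, with all its derivatives.

Apply the second fact to a symbol of order $d$ on the lines $\Rea\nu=\pm2\kappa$. It shows that the kernel is the sum of a kernel of order $d$ supported in $[-1,1]$ and a smooth function all of whose derivatives are $O(\re^{-2\kappa|t|})$. So the first fact also holds in the norms $\|\cdot\|_{r,N}$, uniformly over $\kappa$-weights $N$, and composition of operators corresponds to multiplication of symbols.

Near $\nu=0$, the simple eigenvalue $0$ of $P-I$ continues to an analytic eigenvalue $\ell(\nu)$ of $P-D(\nu)$. Let $\mathbf r(\nu)$ be its right eigenvector, normalized by $\bmu^\top\mathbf r=1$. Then
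\[
\ell(\nu)=\bmu^\top(I-D(\nu))\mathbf r(\nu)=1-\cos\pi\nu+\sin(\pi\nu)\langle\ba,\mathbf r(\nu)\rangle .
\]
By (A2), $\ell'(0)=0$. Differentiating the eigenvalue equation then gives $\mathbf r'(0)=\bt$, and so $\ell(\nu)=\sigma^2\nu^2/2+O(\nu^3)$. The matrix $(P-D(\nu))^{-1}$ differs by an analytic function from $\mathbf r(\nu)\mathbf l(\nu)^\top/\ell(\nu)$, where $\mathbf l$ is an analytic left eigenvector with $\mathbf l(0)=\bmu$. Hence $\rho_0$ and $\rho_1$ can be chosen so that $R$ in~\eqref{eq:split} is analytic at $0$, and $\rho_0$ is as stated.

For $|\Rea\nu|\le s$ and large $|\Ima\nu|$, $|D_k(\nu)|$ is comparable to $\re^{\pi|\Ima\nu|}$, so $D(\nu)-P$ is invertible. It is also invertible on $i\R\setminus\{0\}$. We can therefore choose $\kappa<s/3$ so that $0$ is the only pole of $\Lambda^{-1}$ in $|\Rea\nu|\le3\kappa$.

We have $(D-P)^{-1}=D^{-1}+D^{-1}P(D-P)^{-1}$. So by Stirling's formula, at infinity in this strip $R$ differs by an exponentially small term from the diagonal matrix with entries
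\[
-\frac1{\Gamma(1+\nu)B_k(\nu)D_k(\nu)}=-\frac{\Gamma(1+\alpha_k)\sin\pi\gamma_k}{\pi}\cdot\frac{\Gamma(1+\nu-\alpha_k)}{\Gamma(1+\nu)}\cdot\frac{\sin\pi(\alpha_k-\nu)}{\sin\pi(\gamma_k-\nu)} .
\]
This has modulus comparable to $|\nu|^{-\alpha_k}$ in the region $|\Ima\nu|\ge\max(1,|\Rea\nu|)$. By Cauchy's estimates, $R_{kk}$ is a symbol of order $-\alpha_k$ and the other entries of $R$ are smoothing. This proves the bound on $Rf$.

In the same way $\Lambda_{kk}$ has order $\alpha_k$ and the other entries of $\Lambda$ are smoothing. For smooth compactly supported $F$, the identity $\cL F=\Lambda F$ follows from Lemma~\ref{lem:symbol} by Fourier inversion. For general $F$, mollify and truncate. Then $\Lambda F$ converges as a distribution, and $\cL F$ converges locally boundedly, by dominated convergence with the majorants in the proof of Lemma~\ref{lem:E}.
\end{proof}

\end{document}
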